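\documentclass[10pt]{article}
\usepackage{a4,times,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{summary}{\par\medskip\noindent\small\textbf{Summary:} }{\par\medskip}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hF}{\hat{\mathbb{F}}}
\newcommand{\hr}{\hat r}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\avi}{\frac1n\sum_{i=1}^n}
\newcommand{\ls}{\lesssim}

\title{Estimating the error distribution in nonparametric regression\\
without assumptions on the errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{summary}
For the model $Y=r(Z)+\e$, with $d$ covariates and a regression function of H\"older
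smoothness $s$, we construct residuals whose empirical distribution function is within
L\'evy distance $n^{-\alpha}(\log n)^4$ of that of the centered true errors, where
$\alpha=\min\{s/(s+d),\,3s/(4s+2d)\}$. The bound is uniform over \emph{all} error
distributions. It needs no density and no moments, and $s$ may be unknown.
The exponent is best possible for every $s$ and $d$. In particular, for $s>d$ the residuals
are as good as the centered errors to order $o(n^{-1/2})$.
\end{summary}

\section{Introduction}

Suppose that $(Y_1,Z_1),\dots,(Y_n,Z_n)$ are independent observations from the regression
model $Y=r(Z)+\e$, with a covariate $Z$ in $[0,1]^d$ that is independent of the error $\e$.
The function $r$ is unknown and has H\"older smoothness $s$. The object of interest is the
distribution function $F$ of $\e$. With $\bar\e$ the average of the errors, write
\[
\F(t)=\avi\ind{\e_i\le t},\qquad \F_c(t)=\avi\ind{\e_i-\bar\e\le t}.
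\]
A constant can be moved between $r$ and $\e$, so $\F_c$ is the natural benchmark for an
estimator based on residuals. M\"uller, Schick and Wefelmeyer (2004b) give an estimator
$\hF$ with
\begin{equation}\label{exp}
\sup_{t\in\R}\big|\hF(t)-\F(t)-f(t)\bar\e\big|=o_p(n^{-1/2}).
\end{equation}
They assume that $d=1$, that $r$ has two continuous derivatives, and that the errors have mean
zero, a moment of order greater than four, and a Lipschitz density $f$. The sum
$\F(t)+f(t)\bar\e$ is the linearization of $\F_c(t)$. It has the efficient influence
function when $f$ has finite Fisher information; see M\"uller, Schick and Wefelmeyer (2004a)
and Chown and M\"uller (2013).

The empirical distribution function $\F$ works for every error law. We ask whether the
same can be true of residuals. For a linear smoother one cannot expect this. If the errors
take the values $\pm1$, the smoother spreads each atom over an interval as long as its own
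standard error, which is much larger than $n^{-1/2}$.

We show that suitable residuals do work for every error law, and we find the optimal rate.
Let
\[
d_L(F,G)=\inf\{x>0: F(t-x)-x\le G(t)\le F(t+x)+x \text{ for all } t\}
\]
be the L\'evy distance. For the empirical distribution function $\hF$ of our centered
residuals, with probability at least $1-1/n$,
\begin{equation}\label{main}
d_L(\hF,\F_c)\le Cn^{-\alpha}(\log n)^4,\qquad
\alpha=\min\Big\{\frac{s}{s+d},\ \frac{3s}{4s+2d}\Big\}.
\end{equation}
The constant does not depend on $F$, which may be discrete, singular or without a mean.
No estimator achieves a larger exponent.

The exponent $\alpha$ exceeds $1/2$ exactly when $s>d$. In that case, for errors with mean zero
and finite variance, the expansion in \eqref{exp} holds at each point where $F$ is
differentiable, and it holds uniformly if $F$ has a uniformly continuous density. Over all
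error laws with mean zero and bounded variance, the minimax rate for $F$ is $n^{-1/2}$ if
$s>d$, and $n^{-s/(s+d)}$ up to logarithms if $s\le d$.

Our estimator $\hr$ is a smoothest function whose residuals pass a test of independence from the
covariates. We do not need $\hr$ to be close to $r$. Suppose $\hr-r$ has
oscillation $D$. Being continuous on a connected set, it takes every value in an interval of
length $D$. If the residuals pass the test nevertheless, the error law must be almost
invariant under all shifts up to $D$. Then $F$ is almost linear on intervals of length $D$,
and a centered perturbation of that size hardly changes it. Thus an inaccurate fit can pass
only when the inaccuracy does no harm. The assumption on the design is essential here. We show that
if the covariate density may vanish between regions, then the root-$n$ rate is unattainable for every $s$.

The earlier expansions known to us all require an error density. For multivariate
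covariates, M\"uller, Schick and Wefelmeyer (2009) obtain \eqref{exp} if $s>3d/2$, the
errors have a moment of order greater than $4s/(2s-d)$, and $f$ is H\"older with exponent
greater than $d/(2s-d)$. Akritas and Van Keilegom (2001) and Neumeyer and Van Keilegom (2010)
treat heteroscedastic models with a differentiable density. In linear regression of fixed
dimension a uniformly continuous density suffices, see Koul (2002), and B\"ucher, Segers and
Volgushev (2014) allow the density to jump. For the error variance alone, the root-$n$
threshold is $s=d/4$; see Shen, Gao, Witten and Han (2020) and Aronow and Lopatto (2026).

Several of our tools have a history. Estimation by making residuals look independent of
covariates goes back to Manski (1983); see also Brown and Wegkamp (2002). Davies and Kovac
(2001) and Grasmair, Li and Munk (2018) choose the simplest function whose residuals look like
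noise on all scales. Compton and Valiant (2025) compare square roots of interval counts to adapt
to unknown noise in the location model, and Compton and Schramm (2026) study adaptation in
linear regression. Our main lower bound hides the phase of a narrow-band oscillation from
low-order moments, as Bandeira, Niles-Weed and Rigollet (2019) do for multi-reference
alignment. Overlapping local perturbations also appear in Aronow and Lopatto (2026), and
designs with gaps in Shen, Gao, Witten and Han (2020).

We leave some questions open. Our upper and lower bounds differ by logarithmic factors, so
root-$n$ estimability at $s=d$ is undecided. The estimator solves a nonconvex
problem, and we make no claim about the cost of computing it.

Section 2 defines the estimator, states the results, and reduces \eqref{main} to the
deterministic Proposition \ref{prop}. Section 3 collects three lemmas. Section 4 studies
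vectors that pass the test, and Section 5 proves the proposition. The lower bounds are
proved in Section 6.

\section{The estimator and the main result}

We first describe the test. Fix an integer $m\ge0$. Let $\cP$ be the space of polynomials on
$\R^d$ of degree at most $m$, and $M$ its dimension. For $l=0,1,\dots$ with $2^{ld}\le n$, the
\emph{cubes of level $l$} are the $2^{ld}$ dyadic cubes of side $2^{-l}$ that partition
$[0,1]^d$. Boundaries are assigned so that the partitions are nested. A \emph{test set}
consists of the points $(z,y)$, with $z$ in one of these cubes and $y\in\R$, that satisfy at most four
inequalities of the form
\[
cy+q(z)\ge0\quad\text{or}\quad cy+q(z)>0,\qquad c\in\R,\ q\in\cP.
\]
Put $\lambda=2\{(4M+7)\log(2n+1)/n\}^{1/2}$. A vector $(x_1,\dots,x_n)$
\emph{passes the test} if, for every test set $T$,
\[
\Big|\Big(\avi\ind{(Z_i,x_i)\in T}\Big)^{1/2}
-\Big(\frac1{n^2}\sum_{i,j=1}^n\ind{(Z_i,x_j)\in T}\Big)^{1/2}\Big|\le3\lambda.
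\]
Passing is unaffected by adding a constant to all entries or by multiplying them by a positive
constant.

For a function $\rho$ on $[0,1]^d$ and $u\ge0$, let $[\rho]_u$ be the smallest number $K$ such
that $|\rho|\le K$ and, for every $l$, each cube of level $l$ admits a $q\in\cP$ with
$|\rho-q|\le K2^{-lu}$ on that cube. Consider the pairs $(\rho,u)$ for which $\rho$ is
continuous, $0\le u\le m+1$, $[\rho]_u\le\log n$, and the residuals $Y_i-\rho(Z_i)$ pass
the test. Choose such a pair $(\hr,\hat u)$ with $\hat u$ within $1/\log n$ of the supremum
of the possible values of $u$. If there is no such pair, set $\hr=0$. Our estimator is
\[
\hF(t)=\avi\mathbf 1\Big\{\hat\e_i-\frac1n\sum_{j=1}^n\hat\e_j\le t\Big\},
\qquad \hat\e_i=Y_i-\hr(Z_i).
\]
It depends only on the degree $m$. The test is a semialgebraic condition on the covariates and residuals, so
the Jankov--von Neumann theorem provides a universally measurable choice of $\hr$.
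Our bound holds for all choices simultaneously.

Let $H(s,L)$ be the set of functions on $[0,1]^d$ whose partial derivatives up to order
$\lceil s\rceil-1$ are bounded by $L$, those of the highest order being H\"older with exponent
$s-\lceil s\rceil+1$ and constant $L$. Two conditions are needed, and neither concerns the errors.

\begin{assumption}\label{aG}
The covariate has a density $g$ with $0<g_0\le g\le g_1<\infty$ on $[0,1]^d$.
\end{assumption}

\begin{assumption}\label{aR}
The regression function belongs to $H(s,L)$, where $0<s\le m+1$.
\end{assumption}

We write $\Pi$ for the law of $Z$ and $\Pi_n$ for the empirical measure of $Z_1,\dots,Z_n$.
Throughout, $\Lambda=\log n$, and $\alpha$ is as in \eqref{main}.

\begin{theorem}\label{thm}
Under Assumptions \ref{aG} and \ref{aR} there are constants $C$ and $n_0$, depending only on
$d,m,s,L,g_0,g_1$, such that for $n\ge n_0$ and every error distribution $F$,
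\[
\Pr\big(d_L(\hF,\F_c)\le Cn^{-\alpha}(\log n)^4\big)\ge1-1/n.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lVC}, there is an event of probability at least $1-1/n$ on which the errors
pass the test and
\begin{equation}\label{design}
|\Pi_n(A)^{1/2}-\Pi(A)^{1/2}|\le\lambda\quad\text{whenever $A\times\R$ is a test set.}
\end{equation}
Taylor's theorem gives $[r]_s\le\Lambda$ for large $n$. On this event $(r,s)$ is therefore one of
the competing pairs, and $\hat u\ge s-1/\Lambda$. Since $2^{l/\Lambda}\le e$ at every level,
$\hr-r$ is within $4\Lambda2^{-ls}$ of a member of $\cP$ on each cube of level $l$. Its
oscillation is at most $4\Lambda$.

Apply Proposition \ref{prop} below to the centered errors and the centered residuals, both
divided by $4\Lambda$. The function $\Delta$ is $(\hr-r)/(4\Lambda)$ minus its
$\Pi_n$-mean. Undoing the scaling multiplies the L\'evy distance by at most $4\Lambda$,
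and $\alpha<1$. This gives the assertion.
\end{proof}

\begin{proposition}\label{prop}
Let Assumption \ref{aG} and \eqref{design} hold. Let $\Delta$ be a continuous function on
$[0,1]^d$ with oscillation at most one and $\sum_i\Delta(Z_i)=0$. Suppose that, for every $l$ and
each cube $B$ of level $l$, there is $\Delta_B\in\cP$ with $|\Delta-\Delta_B|\le2^{-ls}$ on $B$.
If both $(x_i)$ and $(x_i-\Delta(Z_i))$ pass the test, then their empirical distribution functions
have L\'evy distance at most $C\Lambda^2(\Lambda/n)^\alpha$ for $n\ge n_0$.
Here $C$ and $n_0$ depend only on $d,m,s,g_0,g_1$.
\end{proposition}

The first consequences are an inequality of Dvoretzky--Kiefer--Wolfowitz type and the
expansion \eqref{exp}.

\begin{corollary}\label{cexp}
Let Assumptions \ref{aG} and \ref{aR} hold.

{\rm(a)} For $n\ge n_0$, every $F$ and every $x>0$,
\[
\Pr\big(d_L(\hF,F)>xn^{-1/2}+|\bar\e|+Cn^{-\alpha}(\log n)^4\big)\le2e^{-2x^2}+1/n.
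\]

{\rm(b)} Let $s>d$, and let $F$ have mean zero and finite variance. If $F$ has a derivative
$f(t)$ at $t$, then $\hF(t)=\F(t)+f(t)\bar\e+o_p(n^{-1/2})$. If $F$ has a uniformly
continuous density, then \eqref{exp} holds.
\end{corollary}

\begin{proof}
We have $d_L(\F_c,F)\le|\bar\e|+\sup_t|\F(t)-F(t)|$. Part (a) follows from the bound
$\Pr(\sup_t|\F(t)-F(t)|>xn^{-1/2})\le2e^{-2x^2}$ of Massart (1990).

In (b) there is a sequence $x_n=o(n^{-1/2})$ such that, with probability tending to one,
\[
\F(t+\bar\e-x_n)-x_n\le\hF(t)\le\F(t+\bar\e+x_n)+x_n\quad\text{for all }t.
\]
The empirical process is asymptotically equicontinuous for the semimetric $|F(t)-F(u)|$.
Hence
\[
\F(t+\bar\e\pm x_n)-\F(t)=F(t+\bar\e\pm x_n)-F(t)+o_p(n^{-1/2})=f(t)\bar\e+o_p(n^{-1/2}).
\]
Both steps are uniform in $t$ if $f$ is uniformly continuous.
\end{proof}

We turn to optimality. Let $\mathcal F$ be the set of distributions with mean zero and
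variance at most two. Infima below are over all estimators $\tilde F$ that are distribution
functions.

\begin{theorem}\label{tlow}
Let $s,L>0$ and let $Z$ be uniform on $[0,1]^d$. Then
\[
\liminf_{n\to\infty}\ \inf_{\tilde F}\ \sup_{r\in H(s,L),\,F\in\mathcal F}
\Pr\big(d_L(\tilde F,\F_c)>n^{-\alpha}(\log n)^{-12}\big)\ge1/2,
\]
and the same holds with $F$ in place of $\F_c$. The supremum may be restricted to smooth
symmetric error densities whose ratio to the standard normal density tends to one uniformly.
\end{theorem}

\begin{corollary}\label{cmm}
Let $g_0\le1\le g_1$. The minimax risk $\inf_{\tilde F}\sup E\,d_L(\tilde F,F)$, over
$F\in\mathcal F$, $r\in H(s,L)$ and $g_0\le g\le g_1$, is of exact order $n^{-1/2}$ if $s>d$.
If $s\le d$, it is of order $n^{-s/(s+d)}$ up to logarithmic factors. The same is true for the
supremum distance over those $F\in\mathcal F$ that have a density bounded by one.
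\end{corollary}

\begin{proof}
The upper bounds follow from Corollary \ref{cexp}(a). The lower bounds follow from Theorem
\ref{tlow} and from the two-point comparison of $N(0,1)$ and $N(0,1+n^{-1/2})$ errors with $r=0$.
If $F$ has a density bounded by one, then
$d_L(\tilde F,F)\le\sup_t|\tilde F(t)-F(t)|\le2d_L(\tilde F,F)$.
\end{proof}

The last result shows that the lower bound on $g$ cannot be dropped. Without it, the exponent
for $F$ is no better than the usual exponent for estimating $r$.

\begin{theorem}\label{tgap}
For all $s,L>0$,
\[
\liminf_{n\to\infty}\ \inf_{\tilde F}\ \sup_{g\le2^d,\ r\in H(s,L),\ F\in\mathcal F}
\Pr\big(d_L(\tilde F,F)>n^{-s/(2s+d)}(\log n)^{-3}\big)\ge1/2.
\]
\end{theorem}

\section{Auxiliary results}

In Sections 3 to 5, the constants in $\ls$ and $O(\cdot)$ depend only on $d,m,s,g_0,g_1$, and
$n$ is large in terms of these quantities. We put $h_l=2^{-ls}$. The triangle inequality in
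$L_2$ shows that square root bounds survive mixing: for nonnegative random variables
$\xi$ and $\xi'$,
\begin{equation}\label{mix}
|\xi^{1/2}-\xi'^{1/2}|\le\lambda\quad\text{implies}\quad
|(E\xi)^{1/2}-(E\xi')^{1/2}|\le\lambda.
\end{equation}

\begin{lemma}\label{lVC}
Let $\mu$ be the law of $(Z,\e)$ and $\mu_n$ the empirical measure of the pairs $(Z_i,\e_i)$.
With probability at least $1-1/n$ we have $|\mu_n(T)^{1/2}-\mu(T)^{1/2}|\le\lambda$ for all
test sets $T$. On this event \eqref{design} holds and the errors pass the test.
\end{lemma}

\begin{proof}
We use the relative Vapnik--Chervonenkis inequalities; see Boucheron, Bousquet and Lugosi
(2005, Theorem 5.1). For a class of sets with shatter coefficient $S$, each of the suprema of
$(\mu-\mu_n)(T)/\mu(T)^{1/2}$ and $(\mu_n-\mu)(T)/\mu_n(T)^{1/2}$ exceeds $\lambda$ with
probability at most $4S(2n)\exp(-n\lambda^2/4)$. There are at most $2n$ cubes, and the
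functions $cy+q(z)$ form a space of dimension $M+1$. By Sauer's lemma,
$S(2n)\le(2n+1)^{4M+5}$. The total failure probability is at most $8(2n+1)^{-2}\le1/n$.

Relation \eqref{design} is a special case of the bound just proved. The sections of a test set for fixed
$y$ are covered by \eqref{design}. Its sections for fixed $z$ are intervals $I$, and
$[0,1]^d\times I$ is a test set. By \eqref{mix}, we can therefore pass from $\mu_n$ to
$\mu=\Pi\times F$, then to $\Pi_n\times F$, and then to $\Pi_n\times\F$, changing the square
root by at most $\lambda$ each time.
\end{proof}

\begin{lemma}\label{lpoly}
There is $c_*\in(0,1]$, depending only on $d$ and $m$, with the following property.
If $q\in\cP$ has oscillation $\ell>0$ on a cube $B$ and $U$ is uniform on $B$, then the law of
$q(U)$ has density at least $c_*/\ell$ on some interval of length $c_*\ell$.
\end{lemma}

\begin{proof}
We may take $B$ to be the unit cube and $\ell=1$. All norms on $\cP$ modulo constants are
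equivalent. Hence the first and second partial derivatives of $q$ are bounded on $B$ by a constant $C$,
and some $|\partial_jq|$ is at least $2c>0$ at some point. So $B$ contains a cube of side $c_1$
on which $c\le|\partial_jq|\le C$. In this cube take a box whose $j$th edge has length $c_1$ and
whose other edges are so short that $q$ varies by at most $cc_1/4$ on each cross-section. All these
constants depend only on $d$ and $m$. Every segment of the box parallel to the $j$th axis is mapped
monotonically onto an interval, and these intervals contain a common interval of length
$cc_1/2$. Now change variables along the segments.
\end{proof}

A \emph{slab} of level $l$ is a set $A=\{z\in B:q(z)\in J\}$, where $B$ is a cube of level $l$,
$q\in\cP$ and $J$ is an interval. We call it \emph{large} if $\Pi(A)\ge g_0c_*^22^{-ld}/2$.
Each cube is a large slab. We write $E_A$ for expectation with respect to the law of $Z$ given
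$Z\in A$. Put $\kappa=g_0c_*^2/(2g_1)$, and fix $K_0\ge1$ with $(1-\kappa)e^{2/K_0}<1$.

The next lemma carries the main idea. If each of two functions is close to all local
mixtures of translates of the other, then both are nearly translation invariant.

\begin{lemma}\label{linv}
Let $\Delta$ be as in Proposition \ref{prop}, with oscillation $D$, and let $h_l\le D$.
Let $w\ge1$ be bounded and satisfy $w(t+x)\le e^{|x|/(K_0D)}w(t)$ for all $t,x$. Put
$\|a\|=\sup_t|a(t)|/w(t)$. Suppose $a$ and $b$ are bounded functions with bounded derivatives
such that, for every large slab $A$ of level $l$,
\[
\|a-E_Ab(\cdot-\Delta(Z))\|+\|b-E_Aa(\cdot+\Delta(Z))\|\le\zeta.
\]
Then, for $|x|\le D$,
\[
\|a(\cdot+x)-a\|+\|b(\cdot+x)-b\|\ls\zeta_1:=\zeta+h_l\|a'\|+h_l\|b'\|.
\]
\end{lemma}

\begin{proof}
We have $|\Delta|\le D$, and $|\Delta_B|\le2D$ on each cube $B$ of level $l$. A translation by
$O(D)$ changes the norm by a bounded factor. The hypothesis therefore holds with $\Delta_B$
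in place of $\Delta$ and $O(\zeta_1)$ in place of $\zeta$.

Let $\ell\le3D$ be the largest oscillation of $\Delta_B$ on $B$ among the cubes of level $l$. We first prove
the conclusion for $|x|\le\ell$, and may assume $\ell>0$. Take a cube $B$ attaining the maximum,
and let $J_0$ be the interval given by Lemma \ref{lpoly}. Put $\ell_0=c_*\ell/2$. For each
interval $J\subset J_0$ of length $\ell_0$, the slab $\{z\in B:\Delta_B(z)\in J\}$ is large.
Given that $Z$ lies in it, the law of $\Delta_B(Z)$ dominates $\kappa$ times the uniform law on $J$.

Let $S$ be the supremum of $\|a(\cdot+x)-a\|$ and $\|b(\cdot+x)-b\|$ over $|x|\le\ell_0$; it is
finite. For such an $x$, choose $J$ so that $J$ and $J+x$ both lie in $J_0$. Let $X$ and $\tilde X$ have the
conditional laws of $\Delta_B(Z)$ on the two corresponding slabs. Both $X$ and $\tilde X-x$ take
values in $J$, and their laws dominate $\kappa$ times the uniform law. We can couple them so that
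they are equal with probability at least $\kappa$. Up to terms of norm $O(\zeta_1)$,
\begin{align*}
a(\cdot+x)-a&=E\big[b(\cdot+x-\tilde X)-b(\cdot-X)\big],\\
b(\cdot-x)-b&=E\big[a(\cdot-x+\tilde X)-a(\cdot+X)\big].
\end{align*}
Each integrand vanishes when $\tilde X-x=X$. Otherwise it is an increment at lag at most $\ell_0$,
translated by at most $2D$. Hence $S\le O(\zeta_1)+(1-\kappa)e^{2/K_0}S$, and $S\ls\zeta_1$.
A bounded number of steps extends this bound to $|x|\le\ell$.

Now let $z$ be any point and $B$ the cube of level $l$ containing it. Apply the hypothesis with $A=B$.
Since $|\Delta_B(Z)-\Delta_B(z)|\le\ell$ on $B$, we obtain
\[
\|a-b(\cdot-\Delta(z))\|+\|b-a(\cdot+\Delta(z))\|\ls\zeta_1.
\]
The range of $\Delta$ is an interval of length $D$. So every $x$ with $|x|\le D$ is a
difference $\Delta(z)-\Delta(z')$. Comparing the last bound at $z$ and $z'$ completes the proof.
\end{proof}

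\section{Properties of vectors that pass the test}

In this section and the next we work under the assumptions of Proposition \ref{prop}. The
argument is deterministic, and the error distribution plays no role in it. Put
\[
\eta_l=\lambda2^{ld/2},\qquad \gamma_0=\lambda^{2s/(s+d)},\qquad
\delta=\lambda^{2s/(2s+d)},\qquad \gamma=\gamma_0+\delta^{3/2}.
\]
Then $\gamma\ls(\Lambda/n)^\alpha$ and $\delta/\gamma_0\to\infty$. Let $l_*$ be the smallest $l$ with
$h_l\le\gamma_0$. We have $2^{l_*d}\le n$ and $l_*\ls\Lambda$. Furthermore,
\begin{equation}\label{eta}
\eta_l^2\ls\gamma\quad\text{and}\quad\eta_l\min(h_l,\delta)^{1/2}\ls\gamma,\qquad l\le l_*.
\end{equation}
To see this, write $\eta_l=\lambda h_l^{-d/(2s)}$. The function $\lambda h^{-d/(2s)}$ decreases, and it
equals $\gamma_0^{1/2}$ at $h=\gamma_0$ and $\delta$ at $h=\delta$. Its product with $h^{1/2}$ is
monotone, with the values $\gamma_0$ and $\delta^{3/2}$ at these two points. By \eqref{design}
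and \eqref{eta}, a cube of level $l\le l_*$ has measure $O(2^{-ld})$ under both $\Pi$ and $\Pi_n$.

Let $D\le1$ be the oscillation of $\Delta$. We assume $D\ge\gamma$, since otherwise the
proposition is trivial. Fix $\beta>0$; \emph{no constant in this section depends on $\beta$}.
Let $U$ be uniform on $[-\beta,\beta]$, and let $\iota$ be an independent uniform index in
$\{1,\dots,n\}$. Write $P$ for the law of $(Z_\iota,x_\iota+U)$ and $Q$ for the law of
$(Z_\iota,x_\iota-\Delta(Z_\iota)+U)$. In Sections 4 and 5, the letters $F$ and $G$ denote
the distribution functions of the second marginals of $P$ and $Q$. For the density of $F$ we take
the version $F'(t)=\#\{i:|x_i-t|\le\beta\}/(2n\beta)$, and likewise for $G$.

Let $\nu$ be $\Pi$ or $\Pi_n$. The test, \eqref{design} and \eqref{mix} give
$|P(T)^{1/2}-(\nu\times F)(T)^{1/2}|\le4\lambda$ for each test set $T$. Thus
\begin{equation}\label{dev}
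|P(T)-(\nu\times F)(T)|\le8\lambda\{(\nu\times F)(T)\}^{1/2}+16\lambda^2.
\end{equation}
The same holds for $Q$ and $G$. For every set $A$,
\begin{equation}\label{shear}
Q\{z\in A,\ y\le t\}=P\{z\in A,\ y\le t+\Delta(z)\}.
\end{equation}
All statements below remain true if $(P,F,\Delta)$ and $(Q,G,-\Delta)$ are interchanged.

Since the densities have no useful global bound, we measure errors relative to their local
size. With $R=K_0D$, put
\[
w(t)=\sup_u\,(1+F'(u)+G'(u))e^{-|t-u|/R},\qquad \|a\|=\sup_t|a(t)|/w(t).
\]
This weight satisfies the conditions of Lemma \ref{linv}. Let $k$ be the standard normal
density, and write $a_H(t)=\int a(t-Hx)k(x)\,dx$ for a bounded function $a$ and $H>0$.

\begin{lemma}\label{lmass}
Let $h\le D$. An interval of length $O(h)$ at distance $O(D)$ from $t$ has mass
$O(\min(h,\delta)w(t))$ under $F$ and $G$.
\end{lemma}

\begin{proof}
The bound $O(hw(t))$ follows from $F'+G'\le w$. It remains to show, for $D>\delta$, that the
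supremum $\mu$ of the $(F+G)$-masses of intervals of length $D$ is $O(\delta)$.

Let $l\le l_*$ be the smallest level with $h_l\le c\delta$, where $c<1$ is a small constant. Let
$A\subset B$ be a large slab of this level. By \eqref{dev},
\[
Q\{z\in A,\ y\le t\}/\Pi(A)=G(t)+O(\eta_l).
\]
By \eqref{shear}, the numerator lies between the $P$-measures of the two test sets
$\{z\in A,\ y\le t+\Delta_B(z)\pm h_l\}$. Another application of \eqref{dev} gives
\[
E_AF(t+\Delta(Z)-2h_l)-O(\eta_l)\le G(t)\le E_AF(t+\Delta(Z)+2h_l)+O(\eta_l).
\]
Now smooth at scale $D$. The derivatives of $F_D$ and $G_D$ are $O(\mu/D)$, and $h_l\le cD$. Hence
$G_D-E_AF_D(\cdot+\Delta(Z))$ is $O(\eta_l+c\mu)$ uniformly, and so is its symmetric counterpart.
Lemma \ref{linv}, with weight one, yields
\[
\sup_t\{F_D(t+D)-F_D(t)\}+\sup_t\{G_D(t+D)-G_D(t)\}\le C(\eta_l+c\mu),
\]
with $C$ independent of $c$. The left side is at least $\mu/3$, because $\int_0^1k(x)\,dx>1/3$.
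Choosing $c$ small gives $\mu\ls\eta_l\ls\delta$.
\end{proof}

For a slab $A$ and a function $u$ on $A$, define
\[
V_A(u)=(P-\nu\times F)\{z\in A,\ y\le u(z)\}.
\]
Define $\tilde V_A(u)$ in the same way with $Q$ and $G$.

\begin{lemma}\label{lchain}
Let $l\le l_*$ and $h_l\le D$, and let $A$ be a slab in a cube $B$ of level $l$.

{\rm(a)} If $q,\tilde q\in\cP$ satisfy $|q-t|\ls D$ and $|q-\tilde q|\ls h_l$ on $B$, then
$|V_A(q)-V_A(\tilde q)|\ls2^{-ld}\gamma w(t)$.

{\rm(b)} For all $t$, $|V_A(t+\Delta)-V_A(t+\Delta_B)|\ls2^{-ld}\Lambda\gamma w(t)$.
\end{lemma}

\begin{proof}
The difference in (a) involves only the two test sets $\{z\in A,\ q(z)<y\le\tilde q(z)\}$ and
$\{z\in A,\ \tilde q(z)<y\le q(z)\}$. By Lemma \ref{lmass}, their $(\nu\times F)$-measures are
$O(2^{-ld}\min(h_l,\delta)w(t))$. By \eqref{dev}, the difference is at most of order
\[
2^{-ld}\big(\eta_l\{\min(h_l,\delta)w(t)\}^{1/2}+\eta_l^2\big).
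\]
Now use \eqref{eta} and $w\ge1$.

For (b) we pass through the levels $j=l+1,\dots,l_*$. On a cube $B'\subset B$ of level $j$, the
polynomial $\Delta_{B'}$ differs by $O(h_j)$ from that of the parent cube, and $A\cap B'$ is a slab.
There are $2^{(j-l)d}$ such cubes. By (a), each level contributes $O(2^{-ld}\gamma w(t))$.
Finally, on a cube $B'$ of level $l_*$, replacing $\Delta_{B'}$ by $\Delta$ affects only the test set
$\{z\in B',\ |y-t-\Delta_{B'}(z)|\le h_{l_*}\}$. Its $(\nu\times F)$-measure is
$O(2^{-l_*d}\gamma w(t))$. By \eqref{dev} and \eqref{eta}, so is its $P$-measure.
Summing over $B'$ proves (b).
\end{proof}

We can now show that $F$ and $G$ have little curvature on every scale up to $D$. Put
\[
\omega(H)=H^2(\|F_H''\|+\|G_H''\|).
\]

\begin{lemma}\label{lcurv}
For $0<H\le D$ we have $\omega(H)\ls\min(H,\Lambda\gamma)$.
\end{lemma}

\begin{proof}
The identity $HF_H''(t)=\int F'(t-Hx)k'(x)\,dx$ and the growth bound on $w$ give $\omega(H)\ls H$.

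Let $c<1$ be a small constant. Below, $C_c$ may depend on $c$, while the other constants do not.
For $h_{l_*}/c\le H\le D$, let $l$ be the smallest level with $h_l\le cH$. Then $l\le l_*$ and
$h_l>2^{-s}cH$. Take $\nu=\Pi$ and a large slab $A$ of level $l$. By \eqref{shear}, the
function $\Phi=G-E_AF(\cdot+\Delta(Z))$ satisfies
\[
\Pi(A)\Phi(t)=V_A(t+\Delta)-\tilde V_A(t).
\]
Lemma \ref{lchain} therefore gives $|\Phi(t+x)-\Phi(t)|\ls\Lambda\gamma w(t)$ for $|x|\le h_l$.
Adding such increments, and using $H\le R$, we obtain
\[
|\Phi(t-Hx)-\Phi(t)|\le C_c(1+|x|)e^{|x|}\Lambda\gamma w(t),\qquad x\in\R.
\]
Since $H\Phi_H'(t)=\int\{\Phi(t-Hx)-\Phi(t)\}k'(x)\,dx$, it follows that
$\|H\Phi_H'\|\le C_c\Lambda\gamma$.

This bound and its symmetric counterpart are the hypothesis of Lemma \ref{linv} for $a=HF_H'$ and
$b=HG_H'$. Moreover, $h_l(\|a'\|+\|b'\|)\le c\,\omega(H)$. The lemma bounds the increments of $a$ and $b$
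at lags up to $D$. Adding these increments, we get for all real $x$
\[
\|a(\cdot+Hx)-a\|+\|b(\cdot+Hx)-b\|\le(1+|x|)e^{|x|}\{C_c\Lambda\gamma+Cc\,\omega(H)\}.
\]
Smoothing at scale $H$ and then at scale $\sqrt3H$ is smoothing at scale $2H$. Hence
\[
H^2F_{2H}''(t)=3^{-1/2}\int\{a(t-\sqrt3Hx)-a(t)\}k'(x)\,dx,
\]
and similarly for $G$. We conclude that $\omega(2H)\le C_c\Lambda\gamma+Cc\,\omega(H)$.
Fix $c$ so that $Cc\le1/2$. For $H\le\min(2h_{l_*}/c,D)$ we already know that
$\omega(H)\ls H\ls\gamma$. Induction over doublings gives $\omega(H)\ls\Lambda\gamma$ for all $H\le D$.
\end{proof}

\section{Proof of Proposition \ref{prop}}

The heat equation gives $F_D-F=\int_0^DHF_H''\,dH$. By Lemma \ref{lcurv},
\[
\|F_D-F\|\le\int_0^D\omega(H)\frac{dH}{H}\ls\Lambda^2\gamma,
\qquad D^2\|F_D''\|\ls\Lambda\gamma.
\]
A Taylor expansion of $F_D$ now shows that
\begin{equation}\label{lin}
|F(t+x)-F(t)-xF_D'(t)|\ls\Lambda^2\gamma w(t),\qquad|x|\le D.
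\end{equation}

To compare $F$ and $G$, take $\nu=\Pi_n$, and let $l$ be the smallest level with $h_l\le D$. Then
$|\Delta_B|\ls h_l$ on each cube $B$ of this level. The sum of $V_B(t)$ over these cubes is zero, since $F$ is the
second marginal of $P$. By \eqref{shear} and Lemma \ref{lchain},
\[
\Big|G(t)-\avi F(t+\Delta(Z_i))\Big|
=\Big|\sum_B\{V_B(t+\Delta)-V_B(t)\}\Big|\ls\Lambda\gamma w(t).
\]
Insert \eqref{lin} and use $\sum_i\Delta(Z_i)=0$. We find that there is a constant $C_1\ge1$, independent of
$\beta$, such that $\tau=C_1\Lambda^2\gamma$ satisfies
\begin{equation}\label{three}
\|G-F\|\le\tau,\qquad D^2\|F_D''\|\le\tau,\qquad
\sup_{|x|\le D}\|F(\cdot+x)-F-xF_D'\|\le\tau.
\end{equation}

It remains to remove the weight. If $D\le20K_0\tau$, the proposition is immediate, because the two
vectors differ by at most $D$ in each entry. So let $D>20K_0\tau$, and choose $\beta=10\tau$. By
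construction,
\[
F'(t)\le\frac{F(t+2\beta)-F(t-2\beta)}{2\beta},
\]
and likewise for $G$. Since $2\beta\le D\le R$, relation \eqref{three} gives
\[
F'+G'\le4F_D'+(2+e)\tau w/\beta\le4F_D'+w/2.
\]
Put $v(t)=\sup_u(1+F_D'(u))e^{-|t-u|/R}$. The last bound implies $w\le4v+w/2$, that is,
$w\le8v$. Consequently
\begin{equation}\label{slope}
|F_D''|\le8\tau v/D^2<v/R.
\end{equation}

We claim that $v=1+F_D'$. The function $F_D'$ is bounded and continuous, so the supremum defining
$v(t)$ is attained at some $u$. Suppose $u\ne t$. Differentiation in $u$ gives
$|F_D''(u)|=(1+F_D'(u))/R$. On the other hand, $v(u)\le e^{|t-u|/R}v(t)=1+F_D'(u)$.
These two relations contradict \eqref{slope}, which proves the claim.

Thus $w\le8(1+F_D')$. With $x=16\tau\le D$, relation \eqref{three} yields
\[
G(t)\le F(t+x)-xF_D'(t)+2\tau w(t)\le F(t+x)+x.
\]
In the same way $G(t)\ge F(t-x)-x$. Hence $d_L(F,G)\le16\tau$. Adding $U$ moved each of the two
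empirical distribution functions by at most $\beta$ in L\'evy distance. Their distance is therefore at most
$36\tau\ls\Lambda^2(\Lambda/n)^\alpha$. \qed

\section{Proofs of the lower bounds}

In this section $F$ is again the error distribution, constants depend only on $d,s,L$, and $n$ is
large. We divide $[0,1]^d$ into $p=N^d$ equal cubes $B$. We put $\bar n=n/p$ and $\sigma=c_1N^{-s}$,
with a small constant $c_1$.

\subsection{Proof of Theorem \ref{tlow}}

\paragraph{The two hypotheses.}
If $s\ge d$, take $N=\lceil(n\Lambda^2)^{1/(2s+d)}\rceil$ and $a=\sigma^{1/2}$. If $s<d$, take
$N=\lceil n^{1/(s+d)}\rceil$ and $a=\Lambda^{-2}$. Put $b=\sigma\Lambda^{-9}$. In both cases
\begin{gather}
\bar n\sigma^2+\bar na^2\sigma\ls\Lambda^{-2},\qquad\sigma^{1/2}\le a\le\Lambda^{-2},\label{p1}\\
ab\gtrsim n^{-\alpha}\Lambda^{-11},\qquad nb^2\to\infty,\qquad na^2b/\Lambda\to\infty.\label{p2}
\end{gather}
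Let $\psi(x)=\exp(1-1/(1-x^2))$ for $|x|<1$, and $\psi(x)=0$ otherwise. This function satisfies the standard
Gevrey bounds $|\psi^{(j)}|\le C^{j+1}(j!)^2$. With $J=\lceil\Lambda^3\rceil$ we thus have
\begin{equation}\label{gev}
|\psi^{(j)}|\le C(CJ^2)^j,\qquad0\le j\le J.
\end{equation}
Define
\[
\varphi(x)=\psi(x/\sigma)\cos(x/b),\qquad f_\pm(x)=c_\pm\exp(-x^2/2\pm a\varphi(x)),
\]
with normalizing constants $c_\pm$. These densities are smooth and symmetric, and their ratio to the standard
normal density is $1+O(a)$. Their distribution functions $F_\pm$ belong to $\mathcal F$.

Let $\chi\ge0$ be a smooth function supported in $[-1,1]^d$ whose integer translates sum to one. Put
\[
r_\theta(z)=\sigma\sum_{v\in\{0,\dots,N\}^d}\theta_v\chi(Nz-v),
\]
where the $\theta_v$ are independent with density proportional to $\psi$. Then
$|r_\theta|\le\sigma$, and $r_\theta\in H(s,L)$ if $c_1$ is small. Let $P_\pm$ be the law of the
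sample under the error density $f_\pm$, averaged over $\theta$. Its density is
\[
c_\pm^n\exp\Big(-\sum_{i=1}^nY_i^2/2\Big)\,E_\theta\exp(U\pm W).
\]
Here $E_\theta$ averages over $\theta$ with the data fixed, and $U=\sum_BU_B$ and $W=\sum_BW_B$ with
\[
U_B=\sum_{Z_i\in B}\big(Y_ir_\theta(Z_i)-r_\theta(Z_i)^2/2\big),\qquad
W_B=a\sum_{Z_i\in B}\varphi(Y_i-r_\theta(Z_i)).
\]
We shall show that the total variation distance between $P_+$ and $P_-$ tends to zero.

\paragraph{The local terms are small.}
Put $A_0=(2e^23^d)^{-1}$. Let $\mathcal E$ be the event that $|U_B|+|W_B|\le A_0$ for all $B$ and all
$\theta$ with coordinates in $[-1,1]$. We show that $P_\pm(\mathcal E)\to1$. Condition on the true
regression function, and fix $B$ and $\theta$.

With probability tending to one, all $|\e_i|$ are at most $\Lambda$. In $U_B$ we may therefore replace $\e_i$ by
$\e_i\ind{|\e_i|\le\Lambda}$, which still has mean zero. Then $U_B$ is a sum of independent terms
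of size $O(\sigma\Lambda)$, and its mean and variance are $O(\bar n\sigma^2)$.

The sum $W_B$ has independent terms of size at most $a$, and its variance is $O(\bar na^2\sigma)$.
By \eqref{gev} and $J$ integrations by parts, $|\int\varphi(x)\,dx|\le e^{-\Lambda^3}$. Also,
$f_\pm(x)=c_\pm(1+O(a))$ for $|x|\le3\sigma$. Hence
$|E\varphi(\e+y)|\ls e^{-\Lambda^3}+a\sigma$ for $|y|\le2\sigma$, and $W_B$ has mean
$O(\bar na^2\sigma)+o(1)$.

By \eqref{p1} and Bernstein's inequality, each of the two sums exceeds $A_0/4$ in absolute value with
probability at most $\exp(-c\Lambda^2)$. The sums depend only on the $2^d$ coordinates of $\theta$ at the
vertices of $B$, with Lipschitz constants polynomial in $n$. A union bound over the cubes and over a
grid of polynomial size gives $P_\pm(\mathcal E)\to1$.

\paragraph{Odd moments vanish approximately.}
Fix data in $\mathcal E$. Then $|U|+|W|\le n$ for all $\theta$. Put $K=\lceil2\Lambda\rceil$. We claim that
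\begin{equation}\label{odd}
|E_\theta U^{j'}W^j|\le\exp(C\Lambda^2-\Lambda^3),\qquad j\text{ odd},\quad j+j'\le K.
\end{equation}
Expand $W^j$, writing each cosine as a sum of two exponentials. This gives at most $(2n)^j$ terms,
indexed by observations $i_1,\dots,i_j$ and signs $\varsigma_1,\dots,\varsigma_j$. In each term the phase
is an affine function of $\theta$, in which $\theta_v$ has the coefficient
\[
-\Lambda^9\sum_{k=1}^j\varsigma_k\chi(NZ_{i_k}-v).
\]
The sum of these coefficients over $v$ is $-\Lambda^9\sum_k\varsigma_k$. As $j$ is odd, this is at least
$\Lambda^9$ in absolute value. At most $2^dK$ coefficients are nonzero. So for some $v$ the coefficient
is at least $\Lambda^9/(2^dK)$ in absolute value.

We integrate by parts $J$ times in this variable $\theta_v$. The amplitude is a product of at most
$K+1$ factors: the density of $\theta_v$, the $j$ functions
$\psi((Y_{i_k}-r_\theta(Z_{i_k}))/\sigma)$, and $j'$ copies of $U$. The arguments of $\psi$ are affine in
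$\theta_v$ with slope at most one in absolute value. The function $U$ is a quadratic polynomial in $\theta_v$ that is bounded by $n$ on
$[-1,1]$, so its derivatives are $O(n)$. By \eqref{gev} and Leibniz' rule, the $J$th derivative of the
amplitude is at most $(Cn)^{K+1}(CKJ^2)^J$. There are no boundary terms, since the density of
$\theta_v$ is flat at $\pm1$. Each term is therefore bounded by
\[
(Cn)^{K+1}(CK^2J^2/\Lambda^9)^J\le(Cn)^{K+1}(C/\Lambda)^J\le\exp(C\Lambda^2-\Lambda^3).
\]
This proves \eqref{odd}.

\paragraph{Comparison of the likelihoods.}
We use the following bound of F\'eray, M\'eliot and Nikeghbali (2016, Chapter 9). Suppose $p$ random
variables are bounded by $A_0$ and have a dependency graph in which every vertex has fewer than $D_0$
neighbors. Then the $j$th cumulant of their sum is at most $2^{j-1}j^{j-2}pD_0^{j-1}A_0^j$ in absolute value.

As functions of $\theta$, the variables $U_B\pm W_B$ have such a graph with $D_0=3^d$: join two cubes if
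they share a vertex. The cumulants $\kappa_j^\pm$ of $U\pm W$ thus satisfy
$|\kappa_j^\pm|/j!\le pe^{-j}$. The cumulant series has radius of convergence greater than one, and so
\[
\log E_\theta\exp(U\pm W)=\sum_{j\le K}\kappa_j^\pm/j!+O(1/n).
\]
By \eqref{odd}, the moments of $U+W$ and $U-W$ of orders up to $K$ differ by at most
$\exp(C\Lambda^2-\Lambda^3)$. A cumulant of order $j\le K$ is a sum of at most $K^K$ products of moments of
total order $j$, with coefficients at most $K^K$ in absolute value. As $|U\pm W|\le n$, the differences
$\kappa_j^+-\kappa_j^-$ obey a bound of the same form. Hence
\[
dP_+/dP_-=(c_+/c_-)^n(1+o(1))\quad\text{uniformly on }\mathcal E.
\]
Both probabilities of $\mathcal E$ tend to one, which forces $(c_+/c_-)^n\to1$. The total variation distance
between $P_+$ and $P_-$ therefore tends to zero.

\paragraph{Separation.}
Let $I_1=(-b/2,b/2]$ and $I_2=I_1+\pi b$, and let $|y|\le b/2$. Then $\varphi\ge1/2$ on $I_1+y$ and
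$\varphi\le-1/2$ on $I_2+y$. Since $b^2=o(a)$,
\begin{equation}\label{sep}
\pm\{F_\pm(I_1+y)-F_\pm(I_2+y)\}\ge ab/3.
\end{equation}
Put $\xi=n^{-\alpha}\Lambda^{-12}$. By \eqref{p2}, $\xi=o(ab)$. If $d_L(\tilde F,F_\pm)\le\xi$, then
$\tilde F(I_j)=F_\pm(I_j)+o(ab)$ for $j=1,2$.

For $\F_c$ we use Lemma \ref{lVC} with $m=0$, and \eqref{p2}. With probability tending to one, $|\bar\e|\le b/2$
and
\[
|\F(I)-F_\pm(I)|\ls\lambda b^{1/2}+\lambda^2=o(ab)
\]
for all intervals $I$ of length at most $2b$. On this event, $d_L(\tilde F,\F_c)\le\xi$ implies
$\tilde F(I_j)=F_\pm(I_j+\bar\e)+o(ab)$.

In either case, \eqref{sep} shows that the sign of $\tilde F(I_1)-\tilde F(I_2)$ identifies the hypothesis.
But the two error probabilities of any test between $P_+$ and $P_-$ add up to at least $1-o(1)$.
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{tgap}}

Take $N=\lceil n^{1/(2s+d)}\rceil$, $u=\sigma/\Lambda$ and $b=u/\Lambda$. Let $Z$ be uniform on the union of
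the cubes that are concentric with the cubes $B$ and have half their side length. Then $g\le2^d$.
Let $r_\theta=\sum_B\theta_B\chi_B$, where $\chi_B$ is a rescaled copy of a fixed smooth function that is
supported inside $B$ and equals one on the smaller cube. If $\max_B|\theta_B|\le\sigma$ and $c_1$ is small, then
$r_\theta\in H(s,L)$.

For $j=0,1$, let $F_j$ be the distribution on the shifted lattice $b(\mathbb Z+j/2)$ with weights proportional to
$\exp(-x^2/2)$. It belongs to $\mathcal F$. Under hypothesis $j$, let the errors have law $F_j$, and let the
$\theta_B$ be independent on the same lattice with weights proportional to $\exp(-x^2/(2u^2))$.
Under both hypotheses the responses lie in $b\mathbb Z$. Poisson summation gives
\begin{equation}\label{poi}
\sum_{x\in b(\mathbb Z+j/2)}\exp\Big(-\frac{(x-y)^2}{2v^2}\Big)
=\frac{(2\pi)^{1/2}v}{b}\big(1+O(e^{-\Lambda^2})\big),
\end{equation}
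uniformly in $y\in\R$ and $v\ge u/2$.

Since $\bar n\ls\sigma^{-2}$, with probability tending to one every cube $B$ contains $n_B\le u^{-2}$ observations.
Given the design, the likelihood is a product over the cubes. It depends on $j$ only through $O(n)$ factors of
the form \eqref{poi}. These are the normalizing constants, with $v=1$ or $v=u$, and the sums over $\theta_B$, with
$v=(u^{-2}+n_B)^{-1/2}$. The likelihood ratio therefore tends to one uniformly on this event, and the
total variation distance tends to zero. Conditioning the priors on $\max_B|\theta_B|\le\sigma=\Lambda u$ removes
mass $o(1)$ and preserves this conclusion.

Finally, $F_0$ has an atom of mass at least $b/3$ at zero, whereas $F_1$ has no mass in $(-b/2,b/2)$. Hence
\[
d_L(F_0,F_1)\ge b/6\gtrsim n^{-s/(2s+d)}\Lambda^{-2}.
\]
The theorem follows by testing between the two hypotheses. \qed

\begin{thebibliography}{99}

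\bibitem{av01}
Akritas, M. G. and Van Keilegom, I. (2001).
Non-parametric estimation of the residual distribution.
\emph{Scand.\ J. Statist.}\ \textbf{28}, 549--567.

\bibitem{al26}
Aronow, P. M. and Lopatto, P. (2026).
Nearly-minimax variance estimation under rough random design.
arXiv:2607.13170.

\bibitem{bnr19}
Bandeira, A. S., Niles-Weed, J. and Rigollet, P. (2019).
Optimal rates of estimation for multi-reference alignment.
\emph{Math.\ Stat.\ Learn.}\ \textbf{2}, 25--75.

\bibitem{bbl05}
Boucheron, S., Bousquet, O. and Lugosi, G. (2005).
Theory of classification: a survey of some recent advances.
\emph{ESAIM Probab.\ Stat.}\ \textbf{9}, 323--375.

\bibitem{bw02}
Brown, D. J. and Wegkamp, M. H. (2002).
Weighted minimum mean-square distance from independence estimation.
\emph{Econometrica} \textbf{70}, 2035--2051.

\bibitem{bsv14}
B\"ucher, A., Segers, J. and Volgushev, S. (2014).
When uniform weak convergence fails: empirical processes for dependence functions and
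residuals via epi- and hypographs.
\emph{Ann.\ Statist.}\ \textbf{42}, 1598--1634.

\bibitem{cm13}
Chown, J. and M\"uller, U. U. (2013).
Efficiently estimating the error distribution in nonparametric regression with responses
missing at random.
\emph{J. Nonparametr.\ Stat.}\ \textbf{25}, 665--677.

\bibitem{cs26}
Compton, S. and Schramm, T. (2026).
Algorithms for adaptive and heteroskedastic linear regression at the computational threshold.
arXiv:2608.18402.

\bibitem{cv25}
Compton, S. and Valiant, G. (2025).
Attainability of two-point testing rates for finite-sample location estimation.
Preprint.

\bibitem{dk01}
Davies, P. L. and Kovac, A. (2001).
Local extremes, runs, strings and multiresolution.
\emph{Ann.\ Statist.}\ \textbf{29}, 1--65.

\bibitem{fmn16}
F\'eray, V., M\'eliot, P.-L. and Nikeghbali, A. (2016).
\emph{Mod-$\phi$ Convergence: Normality Zones and Precise Deviations}.
Springer, Cham. Also arXiv:1304.2934.

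\bibitem{glm18}
Grasmair, M., Li, H. and Munk, A. (2018).
Variational multiscale nonparametric regression: smooth functions.
\emph{Ann.\ Inst.\ Henri Poincar\'e Probab.\ Stat.}\ \textbf{54}, 1058--1097.

\bibitem{k02}
Koul, H. L. (2002).
\emph{Weighted Empirical Processes in Dynamic Nonlinear Models}, 2nd ed.
Lecture Notes in Statistics 166, Springer, New York.

\bibitem{m83}
Manski, C. F. (1983).
Closest empirical distribution estimation.
\emph{Econometrica} \textbf{51}, 305--319.

\bibitem{m90}
Massart, P. (1990).
The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality.
\emph{Ann.\ Probab.}\ \textbf{18}, 1269--1283.

\bibitem{msw04a}
M\"uller, U. U., Schick, A. and Wefelmeyer, W. (2004a).
Estimating linear functionals of the error distribution in nonparametric regression.
\emph{J. Statist.\ Plann.\ Inference} \textbf{119}, 75--93.

\bibitem{msw04b}
M\"uller, U. U., Schick, A. and Wefelmeyer, W. (2004b).
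Estimating the error distribution function in nonparametric regression.
Technical report, arXiv:1810.01645.

\bibitem{msw09}
M\"uller, U. U., Schick, A. and Wefelmeyer, W. (2009).
Estimating the error distribution function in nonparametric regression with multivariate
covariates.
\emph{Statist.\ Probab.\ Lett.}\ \textbf{79}, 957--964.

\bibitem{nv10}
Neumeyer, N. and Van Keilegom, I. (2010).
Estimating the error distribution in nonparametric multiple regression with applications to
model testing.
\emph{J. Multivariate Anal.}\ \textbf{101}, 1067--1078.

\bibitem{sgwh20}
Shen, Y., Gao, C., Witten, D. and Han, F. (2020).
Optimal estimation of variance in nonparametric regression with random design.
\emph{Ann.\ Statist.}\ \textbf{48}, 3589--3618.

\end{thebibliography}
\end{document}
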